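\documentclass{article}

\begin{document}

\title{A note on volume growth and the $\alpha$-invariant of the Mukai-Umemura 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cP}{{\cal P}}

This note concerns the Fano $3$-fold $X$ which Mukai and Umemura \cite{kn:MU}
constructed from the icosahedron. Write $V={\rm Sym}^{12}(\bC^{2})$. We need
only the following facts, which are recalled in Section 3.
\begin{itemize}
\item $X$ is the closure in $\bP(\bC\oplus V)$ of the $PSL(2,\bC)$-orbit
$U\subset V$ of a vector $\delta$ which has twelve distinct linear factors.
\item The stabiliser of $\delta$ is the group $\Gamma\subset SO(3)$ of
rotations of an icosahedron.
\item $X$ is smooth, and $K_{X}^{-1}$ is the restriction of ${\cal O}(1)$.
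\end{itemize}

We give a short proof of the following theorem of Donaldson
(\cite{kn:D1}; see also \cite{kn:D2}, 5.4), which evaluates the invariant
introduced by Tian in \cite{kn:T}.
\begin{thm}
The Mukai-Umemura manifold has $\alpha_{SO(3)}(X)=5/6$.
\end{thm}

Donaldson's proof has three parts. He shows that the divisor $X\setminus U$
has cusps along a curve, and obtains the number $5/6$ from the integrability
of $\vert z^{2}-w^{3}\vert^{-2\beta}$. He regards an invariant potential as a
convex function on hyperbolic space, whose minimum is located by the symmetry.
Finally he bounds this minimum, using convexity and an $L^{1}$ estimate derived
from the Green's function. There is also an algebraic route, through
\cite{kn:DK} or Demailly's appendix to \cite{kn:CS1}. Cheltsov and Shramov
\cite{kn:CS2} follow it for the quintic del Pezzo $3$-fold and remark that it
applies to $X$. It needs the identification of $\alpha$ with a log canonical
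threshold, the list of orbits in $X$ and, again, the cusp.

The proof below uses no information about the divisor $X\setminus U$: its
orbits, its multiplicity and its singularities play no part. We compute on the
open orbit instead, where the answer appears as
$$ \frac{5}{6}=1-\frac{2}{12}. $$
Here $2$ is the rate of volume growth of hyperbolic $3$-space and $12$ is the
degree of $\delta$. The Green's function and the $L^{1}$ estimate are not
needed either, since the maximum principle on a disc suffices. We prove both
inequalities in Theorem 1, and find that the exponent $5/6$ itself is not
admissible.

The idea that convexity and icosahedral symmetry locate the minimum is
Donaldson's, and we keep it, in a one-variable form. Integration over the open
orbit was used to study $\alpha$-invariants of toric manifolds by Batyrev and
Selivanova \cite{kn:BS} and Song \cite{kn:S}, and of group compactifications by
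Delcroix \cite{kn:Del}. The volume growth of orbits of binary forms is familiar
from the counting of integral points \cite{kn:DRS}, and its relation with the
divisor at infinity is studied in \cite{kn:CLT}.

\

In dimension $3$, Tian's existence criterion \cite{kn:T} asks for an invariant
greater than $3/4$. So one recovers the application made in \cite{kn:D1}.
\begin{cor}
There is a K\"ahler-Einstein metric on $X$.
\end{cor}

\section{Proof of Theorem 1}

Give $V$ the Hermitian product induced from $(\bC^{2})^{\otimes 12}$, which is
preserved by $SO(3)=PSU(2)$, and scale $\delta$ so that $\vert\delta\vert=1$.
The first co-ordinate on $\bC\oplus V$ defines a $PSL(2,\bC)$-invariant section
$s$ of $K_{X}^{-1}$, with no zeros on $U$. At a point $v\in U$ its Fubini-Study
norm is given by
$$ \vert s\vert^{2}=e^{-f_{0}},\qquad f_{0}(v)=\log(1+\vert v\vert^{2})\geq 0. $$
The Fubini-Study form $\omega_{0}$ represents $2\pi c_{1}(X)$ and equals
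$i\partial\overline{\partial}f_{0}$ on $U$. The metric on $K_{X}^{-1}$ is the
same thing as a smooth volume form $d\mu_{0}$ on $X$, and on $U$ we have
\begin{equation}\label{eq:vol}
d\mu_{0}=e^{-f_{0}}\,d\nu,
\end{equation}
where $d\nu=i\,s^{-1}\wedge\overline{s^{-1}}$ is invariant under $PSL(2,\bC)$.

Denote by $\cP$ the set of smooth $SO(3)$-invariant functions $\phi$ on $X$ with
$\omega_{0}+i\partial\overline{\partial}\phi>0$ and $\max_{X}\phi=0$. Call a
number $\beta>0$ {\it admissible} if
$$ \sup_{\phi\in\cP}\int_{X}e^{-\beta\phi}\,d\mu_{0}<\infty. $$
By definition $\alpha_{SO(3)}(X)$ is the supremum of the admissible numbers.
(Other choices of the invariant reference metric and the volume form change
these integrals only by bounded factors.) We will show that $\beta$ is
admissible if and only if $\beta<5/6$.

\begin{lem}
There are a compact set $L\subset U$ and a constant $C$ such that
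$\max_{L}\phi\geq -C$ for all $\phi\in\cP$.
\end{lem}

Let $y\in X$. Near $y$ we can write
$\omega_{0}=i\partial\overline{\partial}\rho$, and we can find a holomorphic
function $q\not\equiv 0$ which vanishes on the proper subvariety
$X\setminus U$. Take co-ordinates centred at $y$ in which $q$ does not vanish
identically on the $z_{1}$-axis. Then $q$ has no zero on some small circle
$\vert z_{1}\vert=r$ in this axis. So, for small $\eta$, it has no zero on the
part $B=\{\vert z_{1}\vert=r\}$ of the polydisc
$$ D=\{\vert z_{1}\vert\leq r,\ \vert z_{2}\vert\leq\eta,\
\vert z_{3}\vert\leq\eta\}. $$
Thus $B\subset U$. The maximum principle for $\phi+\rho$, on the discs parallel
to the $z_{1}$-axis, gives
$\max_{D}\phi\leq\max_{B}\phi+2\max_{D}\vert\rho\vert$. Cover $X$ by finitely
many such polydiscs and let $L$ be the union of the sets $B$. Since
$\max_{X}\phi=0$, the lemma follows.

\

Next we introduce polar co-ordinates. Identify $\bR^{3}$ with the trace-free
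Hermitian $2\times 2$ matrices, in such a way that the unit sphere $S^{2}$
consists of those with eigenvalues $\pm 1/2$. Conjugation gives the usual action
of $SO(3)$ on $\bR^{3}$. Every element of $PSL(2,\bC)$ has the form
$ke^{t\theta}$ with $k\in SO(3)$, $t\geq 0$ and $\theta\in S^{2}$, and the Haar
measure is $\sinh^{2}t\,dk\,dt\,d\theta$. (This is the usual formula for the
volume element of hyperbolic $3$-space; see also \cite{kn:K}, Proposition 5.28.)
The measure $\nu$ pulls back to a Haar measure under the finite covering
$g\mapsto g\delta$. So there is a constant $c>0$ such that
\begin{equation}\label{eq:polar}
\int_{U}F\,d\nu=c\int_{S^{2}}\int_{0}^{\infty}
F(e^{t\theta}\delta)\,\sinh^{2}t\;dt\,d\theta
\end{equation}
for every continuous $SO(3)$-invariant function $F\geq 0$ on $U$.

For $t\geq 0$ the matrix $e^{t\theta}$ acts on $V$ as a positive self-adjoint
operator with largest eigenvalue $e^{6t}$. A corresponding unit eigenvector is
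$u^{12}$, where $u\in\bC^{2}$ is a unit vector with $\theta u=u/2$. Put
$p(\theta)=\vert\langle\delta,u^{12}\rangle\vert$. Then
$p(\theta)e^{6t}\leq\vert e^{t\theta}\delta\vert\leq e^{6t}$, and hence
\begin{equation}\label{eq:growth}
p(\theta)^{2}e^{12t}\leq\exp f_{0}(e^{t\theta}\delta)\leq 2e^{12t}.
\end{equation}

\begin{lem}
The integral $I(\beta)=\int_{X}e^{\beta f_{0}}d\mu_{0}$ is finite if and only if
$\beta<5/6$.
\end{lem}

Since $I$ is increasing, we may suppose that $\gamma=1-\beta$ lies in $(0,1)$.
The map $\theta\mapsto[u]$ identifies $S^{2}$ with $\bC\bP^{1}$, and $p$ is the
modulus of a binary form with simple roots. So $p$ has twelve zeros, near each
of which it is comparable to $\vert z\vert$ for a local co-ordinate $z$, and
$p^{-2\gamma}$ is integrable over $S^{2}$. By (\ref{eq:vol}) we have
$I(\beta)=\int_{U}e^{-\gamma f_{0}}d\nu$. By (\ref{eq:polar}) and
(\ref{eq:growth}) this lies between two positive multiples of
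$$ \int_{0}^{\infty}e^{-12\gamma t}\sinh^{2}t\;dt, $$
which is finite exactly when $12\gamma>2$. This proves the lemma.

\begin{prop}
Let $\phi\in\cP$ and put $f=f_{0}+\phi$. For all $t\geq 0$ and
$\theta\in S^{2}$,
$$ f(\delta)\leq f(e^{t\theta}\delta)\leq f(\delta)+12t. $$
\end{prop}

The function $\zeta\mapsto f(e^{\zeta\theta}\delta)$ is subharmonic on $\bC$,
because $i\partial\overline{\partial}f>0$. It depends only on the real part of
$\zeta$, because $f$ is $SO(3)$-invariant. Therefore
$h(t)=f(e^{t\theta}\delta)$ is convex. By (\ref{eq:growth}) the convex function
$h(t)-12t$ is bounded above on $[0,\infty)$, so it is non-increasing. This is
the right-hand inequality.

For $k\in\Gamma$ and $\xi\in\bR^{3}$ we have
$e^{k\xi k^{-1}}\delta=ke^{\xi}\delta$, so the smooth function
$\xi\mapsto f(e^{\xi}\delta)$ is $\Gamma$-invariant. Its gradient at the origin
is fixed by all the rotations of the icosahedron, and so is zero. Thus
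$h'(0)=0$, and convexity gives the left-hand inequality.

\

We can now prove the theorem. Since $L$ is compact, there is an $R$ such that
each point of $L$ has the form $ke^{t\theta}\delta$ with $t\leq R$. For any
$\phi\in\cP$ and $v\in U$, Lemma 1 and Proposition 1 give
$$ -C\ \leq\ \max_{L}\phi\ \leq\ \max_{L}f\ \leq\ f(\delta)+12R\ \leq\
f(v)+12R. $$
In other words $-\phi\leq f_{0}+C+12R$ on $U$, and so
$$ \int_{X}e^{-\beta\phi}d\mu_{0}\leq e^{\beta(C+12R)}I(\beta). $$
By Lemma 2, every positive $\beta<5/6$ is admissible.

For the converse, consider the smooth invariant functions
$\phi_{\epsilon}=\log(\vert s\vert^{2}+\epsilon)$ on $X$, where $\epsilon>0$.
Since
$$ f_{0}+\phi_{\epsilon}=\log(1+\epsilon+\epsilon\vert v\vert^{2}), $$
the form $\omega_{0}+i\partial\overline{\partial}\phi_{\epsilon}$ is the
restriction of the Fubini-Study form of another Hermitian product on
$\bC\oplus V$, and is positive. Hence $\phi_{\epsilon}-m_{\epsilon}\in\cP$, where
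$m_{\epsilon}=\max_{X}\phi_{\epsilon}\geq\phi_{\epsilon}(\delta)\geq-\log 2$.
We have
$$ \int_{X}e^{-\beta(\phi_{\epsilon}-m_{\epsilon})}d\mu_{0}\geq
2^{-\beta}\int_{X}(\vert s\vert^{2}+\epsilon)^{-\beta}d\mu_{0}, $$
and the right-hand side increases to $2^{-\beta}I(\beta)$ as $\epsilon$
decreases to $0$. By Lemma 2, no $\beta\geq 5/6$ is admissible. Theorem 1 is
proved.

\section{Comparison with the toric case}

The part played by volume growth shows clearly if, as in \cite{kn:D1}, we
compare $X$ with a symmetric toric Fano $n$-fold $Z$. Let $\Gamma$ now be a
finite group of automorphisms of the fan which fixes no non-zero vector of
$\bR^{n}$, and let $G$ be generated by $\Gamma$ and the compact torus. Take for
$U$ the open torus, for $\delta$ its identity element, and for $s$ the
torus-invariant section of $K_{Z}^{-1}$. Choose a $G$-invariant metric on
$K_{Z}^{-1}$ with positive curvature and with $\vert s\vert\leq 1$, and put
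$f_{0}=-\log\vert s\vert^{2}$.

Up to a bounded term, $\xi\mapsto f_{0}(e^{\xi}\delta)$ is the support function
of a polytope with the origin in its interior. So in place of (\ref{eq:growth})
there are positive constants $a,A,b$ with
$$ at-b\leq f_{0}(e^{t\theta}\delta)\leq At+b
\qquad (t\geq 0,\ \theta\in S^{n-1}). $$
Lemma 1 is unchanged, and Proposition 1 holds with $A$ in place of $12$. The
functions $\phi_{\epsilon}$ are still K\"ahler potentials, since
$\omega_{0}+i\partial\overline{\partial}\phi_{\epsilon}\geq
\epsilon(\vert s\vert^{2}+\epsilon)^{-1}\omega_{0}$. Thus, once again, $\beta$
is admissible exactly when $I(\beta)$ is finite. But the factor $\sinh^{2}t$ in
(\ref{eq:polar}) has become $t^{n-1}$, so $I(\beta)$ is finite exactly when
$\beta<1$. We recover the value $\alpha_{G}(Z)=1$ of \cite{kn:BS} and
\cite{kn:S}. The loss of $1/6$ in Theorem 1 comes from the exponential growth of
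volume in hyperbolic space.

\section{Background on the Mukai-Umemura manifold}

We indicate where the facts listed at the beginning come from.

Choose $v_{1},\dots,v_{12}\in\bC^{2}$ representing the vertices of a regular
icosahedron in $\bC\bP^{1}$, and let $\delta$ be a non-zero multiple of the
product $v_{1}\cdots v_{12}\in V$. As $12$ is even, $PSL(2,\bC)$ acts on $V$.
The group $\Gamma$ permutes the vertices, so it multiplies $\delta$ by a
character, and this is trivial because $\Gamma\cong A_{5}$. The full stabiliser
of $\delta$ permutes the twelve vertices faithfully, so it is finite. It equals
$\Gamma$, which is a maximal finite subgroup of $PSL(2,\bC)$. Like any orbit of
an algebraic group, $U$ is Zariski open in its closure $X$.

Mukai and Umemura \cite{kn:MU} prove that $X$ is smooth and that its embedding
in $\bP(\bC\oplus V)$ is anticanonical. This is the statement which makes $X$ a
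Fano manifold, and it is all that we take from their work.

Finally, the section $s$ is invariant for the action of $PSL(2,\bC)$ on
${\cal O}(1)$, whereas in (\ref{eq:vol}) we used the natural action on
$K_{X}^{-1}$. These actions agree: two lifts of an action to a line bundle over
a compact connected complex manifold differ by a character, and $PSL(2,\bC)$ has
no non-trivial characters.

\end{document}
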